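\documentclass[11pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\def\Oh{{\cal O}}
\def\Gh{{\cal G}}
\def\Dh{{\cal D}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\Xbar{{\bar X}}
\def\Kcyc{K^{\operatorname{cyc}}}
\def\Lcyc{L^{\operatorname{cyc}}}
\def\Gal{\operatorname{Gal}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Lie{\operatorname{Lie}}
\def\Cl{\operatorname{Cl}}
\def\Tw{\operatorname{Tw}}
\def\Sha{\operatorname{Sha}}
\def\cores{\operatorname{cores}}
\def\coker{\operatorname{coker}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fp{\mathfrak{p}}
\def\fL{\mathfrak{L}}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{cor}[lemma]{Corollary}
\newcommand{\rem}{\noindent{\bf Remark:\ }}

\title{On twisting and cup products of units\\ without the vanishing of the $\mu$-invariant}
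\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be smooth and projective over a number field $K$ and let
$j\geq 2i+2$. We show unconditionally that, up to bounded index,
the first Galois cohomology of $H^i(\Xbar,\Z/p^n(j))$ is generated by
twists of units, once a bounded number of auxiliary primes is inverted.
The locally trivial part of the second cohomology is generated by the cup
products of a single class with elements of $K^*$. In particular, up to a
finitely generated $\Z_p$-module, the split Iwasawa module of every number
field containing $\mu_p$ is generated by symbols $\{1-\zeta_{p^n},u\}$.
We deduce that twisting without auxiliary primes, if valid for mixed
motives, implies the weak Leopoldt conjecture, and that its integral form
is equivalent to Iwasawa's conjecture $\mu=0$.
\end{abstract}

\section*{Introduction}
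The non-abelian main conjecture of Huber and Kings \cite{HuK} predicts that
the arithmetic of a motive over a number field $K$ is governed by the units
in the fields $K_n=K(T/p^n,\mu_{p^n})$, where $T$ is a lattice in its
$p$-adic realization $V$. A concrete form of this prediction is that the
twisting map
\[
\Tw_j:\Bigl(\varprojlim_n\Oh_{K_n}[1/S]^*\otimes\Z_p\Bigr)\otimes T(j-1)
\to H^1(\Oh_K[1/S],T(j))
\]
has finite cokernel. Twisting in abelian towers goes back to Iwasawa, Tate
and Soul\'e. In the non-commutative case Hornbostel and Kings
\cite[1.7.1]{HK} proved the prediction for pro-$p$ towers and all
sufficiently large $j$, assuming Iwasawa's conjecture $\mu=0$ for $K$.
That conjecture is known for abelian fields \cite{FW} and open in general.
They also asked what units have to say about $H^2(\Oh_K[1/S],T(j))$, and how
this compares with the work of McCallum and Sharifi \cite{McS} on cup
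products of cyclotomic units in $\Q(\mu_p)$.

This paper has three goals. The first is a twisting theorem with no
hypothesis on $K$ or on the tower (theorem \ref{main1}). At level $n$ we
invert at most $r$ further primes, with $r$ independent of $n$ and $j$.
The cokernel is then bounded in $n$. For $V=H^i(\Xbar,\Q_p)$ this holds in
the explicit range $j\geq 2i+2$, and it carries over to motivic cohomology
with finite coefficients. For mixed Artin--Tate motives no auxiliary primes
are needed (corollary \ref{tate}).

The second goal is to answer the question about $H^2$. Let $V$ be irreducible
and pure of non-zero weight, and let $P\in H^1(\Oh_K[1/S],V)$ be \emph{any}
non-zero class. Then every locally trivial class in $H^2(\Oh_K[1/S],V(1))$
has the form
\[
P\cup u,\qquad u\in K^*\otimes\Q_p .
\]
This follows from an integral statement (theorem \ref{main2}), which also
holds over the Iwasawa algebra. Applied to the cyclotomic units, it gives
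generators for the Iwasawa module of an arbitrary number field containing
$\mu_p$, up to a finitely generated $\Z_p$-module (theorem \ref{iwasawa}).

The third goal is a converse to \cite{HK}. If the weak Leopoldt conjecture
fails for an irreducible $V$, then after adding a suitable Kummer motive to
the tower \emph{all} twists of norm compatible units in $H^1(\Oh_K[1/S],V(j))$
vanish, for infinitely many $j>0$ (theorem \ref{main3}). Moreover $\mu=0$ is
equivalent to the integral statement which Hornbostel and Kings derive from
it (theorem \ref{mu}).

We do not prove $\mu=0$, the weak Leopoldt conjecture or Jannsen's conjecture
\cite{Ja}. The original prediction, with no auxiliary primes, remains open in
general, as does the motivic origin of the twisted elements with integral
coefficients.

Several ideas are borrowed. Primes depending on the level $n$ are used as by
Kolyvagin and by Taylor and Wiles. The descent in section 1 is of the kind
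studied for Tate motives by Kahn \cite{Kah} and Lim \cite{Lim}. Universal norms
in Kummer towers were treated by Kato \cite{Kat}, and Sharifi \cite{Sh} related
such towers to cup and Massey products. The model for theorem \ref{main2} is
Lenstra's theorem \cite{Le} that $K_2$ of a global field consists of symbols.

\section{Twisting in \'etale and motivic cohomology}
Cohomology is continuous \'etale cohomology, unless another theory is
indicated. Homology of profinite groups is continuous homology.

\subsection{The twisting maps}
Let $p>2$ and let $S$ be a finite set of primes of $K$ containing those above
$p$. Let $G_S$ be the Galois group of the maximal extension $K_S/K$ unramified
outside $S$ and infinity, and $\chi$ the cyclotomic character. Let $T$ be a
free $\Z_p$-module of finite rank with continuous $G_S$-action and
$V=T\otimes\Q_p$. We put
\[
K_n=K(T/p^n,\mu_{p^n}),\quad K_\infty=\bigcup_nK_n,\quad
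\Gh=\Gal(K_\infty/K),\quad \Gh_n=\Gal(K_\infty/K_n)
\]
and $G_n=\Gh/\Gh_n$. Decomposition groups at $v$ are denoted by $\Gh_v$ and
$G_{n,v}$. For a finite set $\Sigma$ of primes outside $S$ we write
\[
\Oh=\Oh_K[1/S],\qquad \Oh_\Sigma=\Oh_K[1/(S\cup\Sigma)],\qquad
\Oh_{n,\Sigma}=\Oh_{K_n}[1/(S\cup\Sigma)].
\]
We identify units with their Kummer classes.

\begin{defn} The twisting map at level $n$ is
\[
\Tw_{j,n}:\Oh_{n,\Sigma}^*\otimes T(j-1)\to H^1(\Oh_\Sigma,T(j)/p^n),\qquad
u\otimes t\mapsto\cores_{K_n/K}(u\cup t).
\]
\end{defn}
For $\Sigma=\emptyset$ the limit over $n$ is the map $\Tw_j$ of the
introduction \cite[1.3, 1.4]{HK}.

The ring $\Oh_\Sigma$ has cohomological dimension at most $2$ for finite
$p$-primary Galois modules $M$. Hence Tate's spectral sequence
\cite[II \S5]{NSW} gives
\begin{equation}\label{descent}
\begin{split}
H_0(G_n,H^2(\Oh_{n,\Sigma},M))&\cong H^2(\Oh_\Sigma,M),\\
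H_1(G_n,H^2(\Oh_{n,\Sigma},M))&\cong
\coker\bigl(\cores:H^1(\Oh_{n,\Sigma},M)\to H^1(\Oh_\Sigma,M)\bigr).
\end{split}
\end{equation}
All these groups are finite, so one can pass to inverse limits.

\subsection{Good twists}
The following criterion is due to Serre \cite{Se}.

\begin{lemma}\label{crit}
Let $\Dh$ be a compact $p$-adic Lie group acting continuously on a finitely
generated $\Z_p$-module $W$. Suppose that on $\bigwedge^a\Lie\Dh\otimes W$
some element of $\Dh$ has no eigenvalue $1$, or some element of
$\Lie\Dh\otimes\C_p$ has no eigenvalue $0$. Then $H_a(\Dh,W)$ is finite.
\end{lemma}
\begin{proof}
The group is finitely generated over $\Z_p$. By Lazard \cite[V.2.4.10]{La}
it agrees rationally with the $\Dh$-coinvariants of
$H_a(\Lie\Dh,W\otimes\Q_p)$. This is a subquotient of
$\bigwedge^a\Lie\Dh\otimes W$ on which $\Dh$ and its Lie algebra act trivially.
\end{proof}

Let $\fL=\Lie\Gh\cap\End(T\oplus\Z_p(1))$, with the adjoint action.

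\begin{defn}\label{good} An integer $j$ is {\em good} if, for $W=T(j-1)$ and
all $v\in S$, the groups
\[
H_1(\Gh,W),\quad H_2(\Gh,W),\quad H_0(\Gh,\fL\otimes W),\quad
H_0(\Gh_v,W),\quad H_1(\Gh_v,W)
\]
are finite.
\end{defn}
No class groups enter this definition.

\begin{lemma}\label{range} All but finitely many $j$ are good. If
$V=H^i(\Xbar,\Q_p)$ with $X/K$ smooth and projective, then every $j\geq 2i+2$
is good.
\end{lemma}
\begin{proof}
Let $\Dh$ be $\Gh$ or $\Gh_v$, and let $\Dh'$ be the kernel of $\chi$ on it.
Then $\chi(\Dh)$ is open in $\Z_p^*$. The homology groups of $\Dh'$ with
coefficients in $T$ or $\fL\otimes T$ are finitely generated over $\Z_p$. In
degrees at most $2$ and for almost all $j$, a generator of $\chi(\Dh)$ has no
eigenvalue $1$ on their twists by $j-1$. The first claim follows from the
Hochschild--Serre spectral sequence.

For the second we use lemma \ref{crit} and the inclusion
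$\Lie\Gh\subset\End V\oplus\Q_p$. For $\Gh$ take a Frobenius element at a prime
of good reduction. By Deligne, $\Lie\Gh$ has weight $0$ and $W$ has weight
$i-2(j-1)\neq0$. For $\Gh_v$ with $v\nmid p$ take a lift of Frobenius. Its
weights on $V$ lie in $[0,2i]$, by the Rapoport--Zink spectral sequence and de
Jong's alterations. So the weights are at most $-2i-2$ on $W$ and at most $2i$
on $\Lie\Gh_v$. For $v\mid p$ take the Hodge--Tate operator, which lies in
$\Lie\Gh_v\otimes\C_p$ by Sen \cite{Sen}. Its eigenvalues on $V$ are integers
in $[-i,0]$. So they are at least $i+1$ on $W$ and at least $-i$ on $\Lie\Gh_v$.
\end{proof}

\subsection{The auxiliary primes}
\begin{lemma}\label{aux} There is an integer $r$, and for every $n\geq1$ a set
$\Sigma_n$ of at most $r$ primes of $K$ outside $S$, which split completely in
$K_n$, such that $\Cl(\Oh_{n,\Sigma_n})$ has order prime to $p$.
\end{lemma}
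\begin{proof}
Let $Y_n=H_1(\Gal(K_S/K_n),\Z_p)$ for $n\leq\infty$. The groups $Y_1/p$ and
$H_2(\Gh_1,\Z/p)$ are finite, hence so is $(Y_\infty/p)_{\Gh_1}$. As $\Gh_1$ is
pro-$p$, Nakayama's lemma shows that $Y_\infty$ is finitely generated over
$\Z_p[[\Gh]]$. The number of generators of the open subgroups of $\Gh$ is
bounded. The exact sequence $Y_\infty\to Y_n\to\Gh_n^{ab}\to0$ now gives a bound
$r$, independent of $n$, for the number of generators of $Y_n$ over $\Z_p[G_n]$.

The $p$-part of $\Cl(\Oh_{n,\emptyset})$ is a quotient of $Y_n$. By Chebotarev's
theorem each of its $r$ generators is represented by a prime lying above a
completely split prime of $K$. These primes of $K$ form $\Sigma_n$.
\end{proof}

\subsection{\'Etale cohomology classes as twists of units}
\begin{thm}\label{main1} Let $K$ and $T$ be arbitrary and let $\Sigma_n$ be as
in lemma \ref{aux}. For every good $j$ the order of the cokernel of
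\[
\Tw_{j,n}:\Oh_{n,\Sigma_n}^*\otimes T(j-1)\to H^1(\Oh_{\Sigma_n},T(j)/p^n)
\]
is bounded independently of $n$. In particular there is an $m$ such that, for
all $n$, every class in $p^mH^1(\Oh,T(j))$ is modulo $p^n$ a sum of twists of
units of $\Oh_{n,\Sigma_n}$.
\end{thm}

\rem The units are not claimed to be norm compatible. Section 3 shows what
such a claim would imply.

\begin{proof}
Put $W=T(j-1)$ and $W_n=W/p^n$, a constant sheaf over $\Oh_{n,\Sigma_n}$. By the
choice of $\Sigma_n$ and the Kummer sequence,
\[
H^1(\Oh_{n,\Sigma_n},W_n(1))=\Oh_{n,\Sigma_n}^*\otimes W_n,
\]
and $B_n:=H^2(\Oh_{n,\Sigma_n},W_n(1))$ is the tensor product of $W_n$ with the
$p^n$-torsion of the Brauer group. By (\ref{descent}) the cokernel of
$\Tw_{j,n}$ is $H_1(G_n,B_n)$. Class field theory gives
\[
0\to B_n\to\bigoplus_{v\in S\cup\Sigma_n}\Z[G_n/G_{n,v}]\otimes W_n\to W_n\to0.
\]
As $G_{n,v}$ is trivial for $v\in\Sigma_n$, we obtain an exact sequence
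\begin{equation}\label{three}
H_2(G_n,W_n)\to H_1(G_n,B_n)\to\bigoplus_{v\in S}H_1(G_{n,v},W_n).
\end{equation}
The group $H_1(G_{n,v},W_n)$ is a quotient of $H_1(\Gh_v,W_n)$, whose order is
at most $\#H_0(\Gh_v,W)\cdot\#H_1(\Gh_v,W)$. For the left hand term of
(\ref{three}) we use the exact sequence
\[
H_2(\Gh,W_n)\to H_2(G_n,W_n)\to(\Gh_n^{ab}\otimes W_n)_\Gh .
\]
The first group has order at most $\#H_1(\Gh,W)\cdot\#H_2(\Gh,W)$. For large $n$
we have $\Gh_n=\exp(p^n\fL)$. Thus $\Gh_{2n}$ consists of $p^n$-th powers of
elements of $\Gh_n$, and $\Gh_n/\Gh_{2n}\cong\fL/p^n$ as $\Gh$-modules. So the
last group is a quotient of $H_0(\Gh,\fL\otimes W)$. All these bounds are finite
because $j$ is good.
\end{proof}

\subsection{Motivic cohomology with finite coefficients}
Let $f:X\to\operatorname{Spec}\Oh$ be smooth and projective, let $T$ be
$H^i(\Xbar,\Z_p)$ modulo torsion and let $X_n=X\times_\Oh\Oh_{n,\Sigma_n}$. The
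cycle class, the edge morphism, the cup product and the corestriction define, as
in \cite[2.2]{HK}, a map
\begin{equation}\label{mot}
\Oh_{n,\Sigma_n}^*\otimes H^i_{mot}(X_n,\Z/p^n(j-1))\to
H^1(\Oh_{\Sigma_n},H^i(\Xbar,\Z/p^n(j))).
\end{equation}

\begin{cor} For $j\geq2i+2$ the cokernel of (\ref{mot}) is killed by a power of
$p$ which does not depend on $n$.
\end{cor}
\begin{proof}
As $i\leq j-1$, the motivic group is $H^i(X_n,\Z/p^n(j-1))$, by the theorem of
Rost and Voevodsky and \cite[1.2]{Ge}. By hard Lefschetz and \cite{De},
$Rf_*\Q_p$ is the sum of its shifted cohomology sheaves. So there is a morphism
$T[-i]\to Rf_*\Z_p$ inducing a rational isomorphism in degree $i$. The resulting
maps $\iota_n:T/p^n\to H^i(\Xbar,\Z/p^n)$ have kernels and cokernels of bounded
exponent. By construction every element in the image of $\iota_n(j-1)$ lifts to
$H^i(X_n,\Z/p^n(j-1))$. Hence the image of (\ref{mot}) contains that of
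$\iota_n\circ\Tw_{j,n}$. Now apply theorem \ref{main1} and lemma \ref{range}.
\end{proof}

\subsection{Towers of Tate type}
For one class of non-commutative towers we can do without auxiliary primes.

\begin{defn} An open subgroup $\Dh=\Gal(K_\infty/K')$ of $\Gh$ is {\em of Tate
type} if it has a finite chain of closed normal subgroups, from $1$ to $\Dh$,
whose quotients are isomorphic as $\Dh$-modules to modules $\Z_p(k)$ with
$k\geq0$.
\end{defn}

\begin{prop}\label{solv} Let $\Dh$ be of Tate type and suppose that
$H^2(\Oh_{K'}[1/S],V(j+k))=0$ for all $k\geq0$. Then $\Tw_j$ has finite cokernel.
\end{prop}
\begin{proof}
Let $M=\varprojlim_nH^2(\Oh_{n,\emptyset},T(j))$. By (\ref{descent}) over $K'$
we have $M(k)_\Dh=H^2(\Oh_{K'}[1/S],T(j+k))$, which is finite for $k\geq0$. In
particular $M$ is finitely generated over $\Z_p[[\Dh]]$. Lemma \ref{app} in the
appendix shows that $H_1(\Dh,M)$ is finite. So is $H_1(\Gh,M)$, as $\Dh$ is open.
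By (\ref{descent}) this is the cokernel of $\Tw_j$.
\end{proof}

\begin{cor}\label{tate} Suppose that $V$ has a finite Galois stable filtration
$V=V_0\supset V_1\supset\dots\supset0$ such that an open subgroup of $G_S$ acts
on $V_a/V_{a+1}$ by $\chi^a$. Then $\Tw_j$ has finite cokernel for all $j\geq2$.
\end{cor}
Up to a Tate twist, this covers the realizations of all mixed Artin--Tate
motives over all number fields.
\begin{proof}
Let $\Dh$ be an open subgroup which fixes $\mu_p$ and acts by $\chi^a$ on
$V_a/V_{a+1}$. In a suitable basis of $T$ it is upper triangular, with diagonal
$\chi^{a_1},\chi^{a_2},\dots$ and $a_1\geq a_2\geq\dots$. The unipotent upper
triangular group has a chain of subgroups normalized by $\Dh$, with quotients
$\Z_p(a_l-a_{l'})$ for $l<l'$. Intersecting this chain with the kernel of $\chi$
shows that $\Dh$ is of Tate type. Finally $H^2(\Oh_{K'}[1/S],\Q_p(a))=0$ for all
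$a\geq2$ by Soul\'e \cite{So}.
\end{proof}

\section{The second cohomology group}
Let $\Kcyc=K(\mu_{p^\infty})$, $\Gamma=\Gal(\Kcyc/K)$ and
$\Lambda=\Z_p[[\Gamma]]$. Pontryagin duals are denoted by $M^\vee$. We put
\[
\Sha^a_\Sigma(M)=\ker\Bigl(H^a(\Oh_\Sigma,M)\to
\bigoplus_{v\in S\cup\Sigma}H^a(K_v,M)\Bigr)
\]
and omit $\Sigma$ if it is empty. For compact $M$, Poitou--Tate duality
\cite[8.6.7]{NSW} gives in the limit a functorial isomorphism
\begin{equation}\label{PT}
\Sha^2_\Sigma(M(1))\cong\Sha^1_\Sigma(M^\vee)^\vee .
\end{equation}

\subsection{Cup products with units}
In this subsection $R$ is $\Z_p$ or a power series ring in one variable over
$\Z_p$, with trivial Galois action, and $T$ is a free $R$-module of finite rank
with a continuous $R$-linear action of $G_S$. Put $d(g)=\det_R(1-g\,|\,T)$. A
prime $v\notin S$ is \emph{admissible} for $T$ if $d$ does not vanish on its
Frobenius elements. In the localization sequence
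\begin{equation}\label{loc}
\bigoplus_{v\in\Sigma}H^0(k(v),T)\to H^2(\Oh,T(1))\to H^2(\Oh_\Sigma,T(1))
\to\bigoplus_{v\in\Sigma}H^1(k(v),T)
\end{equation}
the first term vanishes if $\Sigma$ consists of admissible primes. Thus
inverting admissible primes is injective on $H^2(-,T(1))$, and we regard
$\Sha^2(T(1))$ as a submodule of $\Sha^2_\Sigma(T(1))$.

Let $P\in H^1(\Oh,T)$ and choose a cocycle for it, again called $P$. It defines
an extension $E=T\oplus Re$ with $ge=e+P(g)$. The vector
\[
e_g=d(g)\,e+\operatorname{adj}(1-g\,|\,T)\,P(g),
\]
where $\operatorname{adj}$ is the adjugate, is fixed by $g$ and depends
continuously on $g$. Let $E^\flat\subset E$ be the $R$-span of the $e_g$ with
$d(g)\neq0$. Let $K(E)$ be the field cut out by $E$, and let
$Z\subset\Sha^1(T^\vee)$ consist of the classes inflated from $\Gal(K(E)/K)$.
We define two ideals of $R$ by
\[
\fa=\{a\in R: aT\subset E^\flat\},\qquad \fb=\operatorname{Ann}_RZ .
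\]

\begin{thm}\label{main2} There is a finite set $\Sigma$ of admissible primes
such that
\[
\fa\fb\cdot\Sha^2(T(1))\subset P\cup(\Oh_\Sigma^*\otimes R)
\]
inside $H^2(\Oh_\Sigma,T(1))$.
\end{thm}

\rem Inverting admissible primes kills no class in $H^2(\Oh,T(1))$. But every
Frobenius element has a fixed vector in $E$, so the same primes do kill classes
in $H^2(\Oh,E(1))$. The proof compares the two groups.

\begin{proof}
The module $\Sha^1_\Sigma(E^\vee)$ consists of the classes in $H^1(\Oh,E^\vee)$
which are trivial at all $v\in S\cup\Sigma$. The $R$-module $H^1(\Oh,E^\vee)$ is
cofinitely generated, hence artinian. So there is a finite set $\Sigma$ of
admissible primes such that every class in $\Sha^1_\Sigma(E^\vee)$ is trivial at
\emph{all} admissible primes.

Let $z:G_S\to E^\vee$ be a cocycle representing such a class. If $g$ is a
Frobenius element at an admissible prime, then $z(g)\in(g-1)E^\vee$ and therefore
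\begin{equation}\label{vanish}
z(g)(Re_g)=0 .
\end{equation}
These elements are dense in the open set $\{d\neq0\}$, by Chebotarev's theorem.
By continuity (\ref{vanish}) holds on all of this set. If $h$ fixes $K(E)$, then
$z(hg)=z(h)+z(g)$ and $e_{hg}=e_g$. Hence $z(h)$ vanishes on $E^\flat$.

Let $\bar z:G_S\to T^\vee$ be the image of $z$. For $a\in\fa$ we have just seen
that $a\bar z$ vanishes on $\Gal(K_S/K(E))$. Its class thus lies in $Z$. So
$\fa\fb$ kills the image of $\Sha^1_\Sigma(E^\vee)\to\Sha^1_\Sigma(T^\vee)$. By
(\ref{PT}) it kills the image of $\Sha^2_\Sigma(T(1))\to\Sha^2_\Sigma(E(1))$. The
theorem now follows from the exact sequence
\[
H^1(\Oh_\Sigma,R(1))\xrightarrow{P\cup}H^2(\Oh_\Sigma,T(1))\to
H^2(\Oh_\Sigma,E(1))
\]
and the Kummer isomorphism $H^1(\Oh_\Sigma,R(1))=\Oh_\Sigma^*\otimes R$.
\end{proof}

\subsection{$p$-adic representations}
We return to $R=\Z_p$.

\begin{defn} The representation $V$ is {\em generic} if some $g\in G_S$ has
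eigenvalues $\alpha_1,\dots,\alpha_s$ on $V$ with
$\alpha_a\alpha_b\notin\{1,\alpha_1,\dots,\alpha_s\}$ for all $a,b$.
\end{defn}
A pure representation of non-zero weight is generic. For arbitrary $V$, all but
finitely many twists $V(j)$ are generic: take $g$ with $\chi(g)$ of infinite order.

\begin{cor}\label{rational} Let $V$ be generic and let $P\in H^1(\Oh,V)$ have
non-zero image in $H^1(\Oh,V')$ for every non-zero quotient $V'$ of $V$. Then
there is a finite set $\Sigma$ of admissible primes with
\[
\Sha^2(V(1))\subset P\cup(\Oh_\Sigma^*\otimes\Q_p).
\]
\end{cor}
For irreducible $V$ the condition just says $P\neq0$.
\begin{proof}
We may assume $P\in H^1(\Oh,T)$ and have to show that $\fa$ and $\fb$ are
non-zero. If $d(g)\neq0$, then $e_g$ is the only $g$-fixed vector above
$d(g)\in E/T$. So $he_g=e_{hgh^{-1}}$, and $E^\flat\otimes\Q_p$ is a
subrepresentation. It surjects onto $\Q_p$, because an element $g$ as in the
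definition has no eigenvalue $1$. Thus $P$ becomes trivial in the quotient of $V$
by $V\cap(E^\flat\otimes\Q_p)$. This quotient must be zero, so $\fa\neq0$.

The Lie algebra of $\Dh=\Gal(K(E)/K)$ lies in $\Hom(E,V)$, where $g$ has the
eigenvalues $\alpha_a$ and $\alpha_a/\alpha_c$. By lemma \ref{crit} the group
$H_1(\Dh,T)$ is finite. Its dual $H^1(\Dh,T^\vee)$ contains $Z$, so $\fb\neq0$.
\end{proof}

\begin{cor}\label{integral} Let $n$ be an integer with $[K(\mu_p):K]\nmid 2n$,
and let $P\in H^1(\Oh,\Z_p(n))$ be not divisible by $p$. Then for a suitable
$\Sigma$ every element of $\Sha^2(\Z_p(n+1))$ equals $P\cup u$ for some
$u\in\Oh_\Sigma^*\otimes\Z_p$.
\end{cor}
\begin{proof}
Let $T=\Z_p(n)$ and let $\Delta$ be the torsion subgroup of $\Gamma$. It acts by
non-trivial characters on $T$ and on $T\otimes T$. In particular
$H^1(\Gamma,T/p)=0$, so $P$ maps $\Gal(K_S/\Kcyc)$ onto $T$. For $h$ in this
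group $e_{hg}-e_g=P(h)$. Hence $\fa=\Z_p$. Furthermore $H^1(\Gamma,T^\vee)$ and
$\Hom_\Gamma(T,T^\vee)$ vanish. By inflation and restriction $Z=0$.
\end{proof}

\noindent{\bf Examples:} a) For $n\geq1$ the group in corollary \ref{integral}
is the $p$-part of the wild kernel in $K_{2n}(K)$. For $K=\Q$, $p=691$ and
$n=11$, the generator of $H^2(\Z[1/p],\Z_p(12))\cong\Z/691$ is the cup product of
a generator of $H^1(\Z[1/p],\Z_p(11))$ with a rational number.

b) Fix a non-zero $P\in H^1(\Z[1/p],\Q_p(-1))$. Leopoldt's conjecture for $K$ says
that $H^2(\Oh,\Q_p)=\Sha^2(\Q_p)$ is zero, and it does not depend on $S$. By
corollary \ref{rational} it holds if and only if $P\cup u=0$ in
$H^2(\Oh_\Sigma,\Q_p)$ for all $\Sigma$ and all $u\in\Oh_\Sigma^*$.

c) Let $j$ be good and $P\in H^1(\Oh,T(j))$. By theorem \ref{main1} and the
projection formula, $p^mP\cup u$ is modulo $p^n$ a sum of twisted Steinberg
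symbols $\cores(\{a,u\}\cup t)$ with $a\in\Oh_{n,\Sigma_n}^*$ and $t\in T(j-1)$.

\subsection{The Iwasawa module}
Assume $\mu_p\subset K$, so that $\Gamma\cong\Z_p$. Let $\Lcyc/\Kcyc$ be the
maximal unramified abelian pro-$p$-extension which is split at the primes above
$p$. From now on $\Lambda$, as a coefficient module, carries the tautological
Galois action, so that $H^a(\Oh,\Lambda\otimes T)$ is the limit of the cohomology
of $T$ along $\Kcyc/K$. By (\ref{PT})
\[
{\cal X}:=\Sha^2(\Lambda(2))\cong\Gal(\Lcyc/\Kcyc)(1).
\]
This is a finitely generated $\Lambda$-module. The conjecture $\mu=0$ for $K$
says that it is finitely generated over $\Z_p$. The elements $1-\zeta_{p^n}$ are
norm compatible for large $n$ and define a class $c\in H^1(\Oh,\Lambda(1))$.

\begin{thm}\label{iwasawa} Let $K$ be any number field containing $\mu_p$. There
are a finite set $\Sigma$ and $f\in\Lambda\setminus p\Lambda$ such that
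$f{\cal X}$ is contained in the $\Lambda$-submodule of $H^2(\Oh_\Sigma,\Lambda(2))$
generated by the symbols
\[
c\cup u=(\{1-\zeta_{p^n},u\})_n,\qquad u\in\Oh_\Sigma^* .
\]
\end{thm}

\rem McCallum and Sharifi \cite{McS} conjecture generation by symbols for
$K=\Q(\mu_p)$ and $\Sigma=\emptyset$. Our statement allows every $K$, at the cost
of $\Sigma$ and $f$, and does not imply theirs.

\begin{proof}
We apply theorem \ref{main2} to $T=\Lambda(1)$ and $P=c$. As $p\Lambda$ is prime,
it suffices to show that it contains neither $\fa$ nor $\fb$.

On $H=\Gal(K_S/\Kcyc)$ the cocycle $c$ is a $\Gamma$-equivariant homomorphism.
Its image $N\cong\Gal(K(E)/\Kcyc)$ is therefore an ideal of $\Lambda=T$. Let
$D\subset H$ be a decomposition group at a prime above $p$ and let $N_0\subset N$
be the ideal generated by $c(D)$. We claim that $N_0\not\subset p\Lambda$.
Otherwise $1-\zeta_{p^n}$ is, for all large $n$, a $p$-th power in one finite
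extension $F'$ of $F=\Q_p(\mu_{p^\infty})$. The kernel of $F^*/p\to F'^*/p$ is
finite. On the other hand the $1-\zeta_{p^n}$ are distinct in $F^*/p$. Indeed, for
$m<n$ the quotient $(1-\zeta_{p^n})/(1-\zeta_{p^m})$ has valuation prime to $p$ in
$\Q_p(\mu_{p^n})$, while the kernel of $\Q_p(\mu_{p^n})^*/p\to F^*/p$ is generated
by $\zeta_{p^n}$. This proves the claim.

For $h\in H$ we have $e_{hg}-e_g=c(h)$. So $\fa\supset N\supset N_0$.

Next, $H^1(\Gamma,T^\vee)=0$, and the classes in $Z$ vanish on $D$. Hence $Z$
embeds into $\Hom_\Gamma(N/N_0,T^\vee)$. By the claim $N/N_0\subset\Lambda/N_0$ is
finitely generated over $\Z_p$. The dual of this group of homomorphisms is
$(N/N_0\otimes_{\Z_p}T)_\Gamma$, which is isomorphic to $N/N_0$ as a
$\Z_p$-module. Thus $Z^\vee$ is finitely generated over $\Z_p$. It is then killed
by a monic polynomial in a generator of $\Gamma$, so $\fb\not\subset p\Lambda$.
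\end{proof}

\section{What twisting without auxiliary primes implies}

\subsection{Kummer towers}
For a finite set $\Sigma$ let $K_\infty^\Sigma$ be obtained from $K_\infty$ by
adjoining all $p$-power roots of the elements of $\Oh_\Sigma^*$. This is the tower
attached to the sum of $T$ and the Tate module of the $1$-motive
$[\Z^s\to\mathbb{G}_m]$ given by generators of $\Oh_\Sigma^*$. Let
$\Tw_j^\Sigma$ be the part of the twisting map of this sum which belongs to $T$.
It twists norm compatible $(S\cup\Sigma)$-units in $K^\Sigma_\infty$ by $T(j-1)$.

Norm compatible classes in $\Kcyc/K$ are unramified away from $p$
\cite[B.3]{Ru}, so
\[
\mathbf H^1:=H^1(\Oh,\Lambda\otimes T)=H^1(\Oh_\Sigma,\Lambda\otimes T).
\]
Let $I^\Sigma\subset\mathbf H^1$ be the image of the corestriction from
$K_\infty^\Sigma$. By \cite[1.5]{HK}, the image of $\Tw_j^\Sigma$ is the image of
$I^\Sigma$ under the specialization $\mathbf H^1\to H^1(\Oh,T(j))$.

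\begin{lemma}\label{kills} For $u\in\Oh_\Sigma^*$ one has $I^\Sigma\cup u=0$ in
$H^2(\Oh_\Sigma,\Lambda\otimes T(1))$. In particular $P\cup u=0$ for all $P$ in the
image of $\Tw^\Sigma_j$.
\end{lemma}
\begin{proof}
It suffices to check this modulo $p^n$ over each finite layer of $\Kcyc/K$. There
an element of $I^\Sigma$ is a corestriction from a field in which $u$ is a
$p^n$-th power. Now use the projection formula.
\end{proof}

\subsection{The conjectures of Jannsen and Leopoldt}
The weak Leopoldt conjecture for $V$ says that $H^2(\Oh,\Lambda\otimes T)$ is a
torsion $\Lambda$-module. Jannsen's conjecture \cite{Ja} says that
$H^2(\Oh,H^i(\Xbar,\Q_p(j)))=0$ for $j>i+1$. Its global part is the vanishing of
$\Sha^2$.

\begin{thm}\label{main3} Let $V$ be irreducible.
\begin{itemize}
\item[i)] If $V(j)$ is generic and $\Sha^2(V(j+1))\neq0$, then $\Tw_j^\Sigma$ has
finite image for some $\Sigma$.
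\item[ii)] If the weak Leopoldt conjecture fails for $V$, then there are a set
$\Sigma$ and a residue class modulo $p-1$ such that $\Tw_j^\Sigma$ has finite image
for all but finitely many $j$ in this class.
\end{itemize}
\end{thm}
\begin{proof}
i) By corollary \ref{rational}, every non-zero $P\in H^1(\Oh,V(j))$ satisfies
$P\cup u\neq0$ for some $u\in\Oh_\Sigma^*$, where $\Sigma$ consists of primes
admissible for $T(j)$. By (\ref{loc}) the product stays non-zero when further
admissible primes are inverted. The space $H^1(\Oh,V(j))$ has finite dimension. So
there is one such $\Sigma$, with generators $u_1,\dots,u_s$ of $\Oh_\Sigma^*$, for
which
\begin{equation}\label{inj}
H^1(\Oh,V(j))\to H^2(\Oh_\Sigma,V(j+1))^s,\qquad P\mapsto(P\cup u_l)_l
\end{equation}
is injective. The claim follows from lemma \ref{kills}.

ii) Put $\mathbf H^2_\Sigma=H^2(\Oh_\Sigma,\Lambda\otimes T(1))$. Let
$\fp_j\subset\Lambda$ be the prime with $\Lambda/\fp_j\cong\Z_p(j)$. Then
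\[
\mathbf H^1/\fp_j\subset H^1(\Oh,T(j)),\qquad
\mathbf H^2_\Sigma/\fp_j=H^2(\Oh_\Sigma,T(j+1)).
\]
By assumption $\mathbf H^2_\emptyset$ has positive rank on some component of
$\operatorname{Spec}\Lambda$. This component contains $\fp_j$ for all $j$ in some
class modulo $p-1$. Choose $j_0$ in this class, and put $\fp=\fp_{j_0}$, such that
$V(j_0)$ is generic, $H^2(K_v,V(j_0+1))=0$ for $v\in S$, and the localizations of
$\mathbf H^1$ and $\mathbf H^2_\emptyset$ are free over the discrete valuation ring
$\Lambda_\fp$. Each condition excludes only finitely many integers.

Then $\Sha^2(V(j_0+1))\neq0$. Let $\Sigma$ be as in (\ref{inj}) for $j_0$. Its
primes are admissible for $T(j_0)$, so the outer terms of the localization
sequence for $\Lambda\otimes T(1)$ vanish at $\fp$. Thus
$(\mathbf H^2_\Sigma)_\fp=(\mathbf H^2_\emptyset)_\fp$ is free. The cup products with
the $u_l$ give a map of free modules
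\[
\mathbf H^1_\fp\to(\mathbf H^2_\Sigma)_\fp^s,
\]
which is injective modulo $\fp$ by (\ref{inj}), hence injective. By lemma
\ref{kills} we get $I^\Sigma_\fp=0$. So $I^\Sigma$ is torsion on our component,
and $I^\Sigma/\fp_j$ is finite for almost all $j$ in the class.
\end{proof}

\begin{cor} Suppose that $K$ has a complex place and that $V$ is semisimple.
\begin{itemize}
\item[i)] If $V(j)$ is generic and $\Tw_j^\Sigma$ has finite cokernel for all
$\Sigma$, then $\Sha^2(V(j+1))=0$.
\item[ii)] If for every $\Sigma$ the map $\Tw_j^\Sigma$ has finite cokernel for all
large $j$, then the weak Leopoldt conjecture holds for $V$.
\end{itemize}
\end{cor}
\begin{proof}
Let $V'$ be an irreducible summand of $V$. The $V'$-component of $\Tw_j^\Sigma$
factors, by the norm, through the corresponding map for a lattice in $V'$. The
latter thus has finite cokernel. By the Euler characteristic formula
\cite[8.7.4]{NSW} we have $H^1(\Oh,V'(j))\neq0$, so its image is infinite. Now
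apply theorem \ref{main3} to $V'$.
\end{proof}

\rem If $\Gh$ is abelian, then $\Gal(K^\Sigma_\infty/K)$ has an open subgroup of
Tate type, and proposition \ref{solv} provides an implication in the opposite
direction.

\subsection{The condition $\mu=0$}
Take $T=\Z_p(1)$. Then $\mathbf H^1$ is the module of norm compatible $S$-units in
$\Kcyc$, and $I^\Sigma$ is the submodule of universal norms from $K_\infty^\Sigma$.

\begin{thm}\label{mu} For a number field $K$ containing $\mu_p$ the following
conditions are equivalent:
\begin{itemize}
\item[i)] $\Gal(\Lcyc/\Kcyc)$ is finitely generated over $\Z_p$.
\item[ii)] For every $\Sigma$ the module $\mathbf H^1/I^\Sigma$ is finitely
generated over $\Z_p$.
\item[iii)] For every $\Sigma$ there is an $f'\in\Lambda\setminus p\Lambda$ with
$f'c\in I^\Sigma$.
\end{itemize}
\end{thm}
\begin{proof}
The implication i) $\Rightarrow$ ii) is the argument of \cite[1.5--1.7]{HK}. Let
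${\cal H}=\Gal(K_\infty^\Sigma/\Kcyc)$, a pro-$p$ Lie group, and let $M$ be the limit
of the groups $H^2(-,\Z_p(1))$ along $K_\infty^\Sigma$. By (\ref{descent}) we have
$M_{\cal H}=H^2(\Oh_\Sigma,\Lambda(1))$ and $\mathbf H^1/I^\Sigma=H_1({\cal H},M)$.
The first module is finitely generated over $\Z_p$ by i), as only finitely many
primes of $\Kcyc$ lie above $S\cup\Sigma$. So $M$ is finitely generated over
$\Z_p[[{\cal H}]]$, and ii) follows.

The implication ii) $\Rightarrow$ iii) is the theorem of Cayley and Hamilton.

Assume iii), and take $\Sigma$ and $f$ from theorem \ref{iwasawa}. By lemma
\ref{kills} the element $f'$ kills all symbols $c\cup u$ with $u\in\Oh_\Sigma^*$.
Every prime outside $S$ is admissible for $\Lambda(1)$, so $\cal X$ injects into
$H^2(\Oh_\Sigma,\Lambda(2))$. Hence $ff'{\cal X}=0$. As $ff'\notin p\Lambda$, this
gives i).
\end{proof}

\begin{appendix}
\section{Homology of Iwasawa modules}
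\subsection{Groups with a chain of normal subgroups}
Here we prove the lemma used for proposition \ref{solv}. Let $\Dh$ be a pro-$p$
group with a finite chain of closed normal subgroups whose quotients are
isomorphic to $\Z_p$. Conjugation on these quotients defines characters
$\Dh\to\Z_p^*$. Let $\Psi$ be the monoid they generate, including the trivial
character.

\begin{lemma}\label{app} Let $M$ be a finitely generated $\Z_p[[\Dh]]$-module such
that $(M\otimes\psi)_\Dh$ is finite for all $\psi\in\Psi$. Then $H_a(\Dh,M')$ is
finite for all $a$ and all subquotients $M'$ of $M$.
\end{lemma}
\begin{proof}
We use induction on the length of the chain, the case $\Dh=1$ being clear. Let
$N\cong\Z_p$ be the smallest non-trivial group in the chain, $\nu$ a generator and
$\alpha$ its character. Put $A=\Z_p[[\Dh]]$ and $x=\nu-1$. Then $xA=Ax$ and
$gxg^{-1}\equiv\alpha(g)x$ modulo $x^2A$. So $x^kM/x^{k+1}M$ is a quotient of
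$M_N\otimes\alpha^k$. For every $k\geq0$ this last module satisfies the hypothesis
of the lemma for $\Dh/N$.

The Rees ring $\bigoplus_kx^kA$ is a skew polynomial ring over the noetherian ring
$A$, hence noetherian. Thus the Artin--Rees lemma holds for the ideal $xA$. If a
subquotient $M_1/M_2$ of $M$ is killed by $x$, then
$x^kM\cap M_1\subset xM_1\subset M_2$ for large $k$. So $M_1/M_2$ is a subquotient
of $M/x^kM$. It therefore has a finite filtration whose graded pieces are
subquotients of the modules $M_N\otimes\alpha^l$, $l\geq0$.

The only non-zero homology groups of $N$ with coefficients in $M'$ are
\[
H_0(N,M')=M'/xM',\qquad H_1(N,M')=\ker(x\,|\,M')\otimes\alpha .
\]
Both have a filtration of the above kind. By induction their homology for $\Dh/N$
is finite. The Hochschild--Serre spectral sequence concludes the proof.
\end{proof}
\end{appendix}

\end{document}
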